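\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\e}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Volterra operators and arbitrary radial weights]{Volterra type integration operators between Hardy spaces and Bergman spaces with arbitrary radial weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every radial weight $\omega$ on the unit disk and all $0<p,q<\infty$, we determine when the operator
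\[
J_gf(z)=\int_0^zf(\zeta)g'(\zeta)\,d\zeta
\]
is bounded or compact from the Bergman space $L^p_a(\omega)$ to the Hardy space $H^q$, and from $H^p$ to $L^q_a(\omega)$. No doubling or regularity condition is imposed. The norm and the essential norm are estimated from both sides, with constants independent of $\omega$. Earlier characterizations assumed that $\omega$ is both forward and reverse doubling, and we show that their criteria fail for general weights.
\end{abstract}
\maketitle

\section{Introduction}

By a \emph{radial weight} we mean a nonnegative integrable function $\omega$ on the unit disk $\D$ such that $\omega(z)=\omega(|z|)$ and the tail $\widehat\omega(z)=\int_{|z|}^1\omega(r)\,dr$ never vanishes. Let $dA$ and $d\xi$ be the normalized measures on $\D$ and on the circle $\T$, and let $\|\cdot\|_p$ be the (quasi-)norm of $L^p(\T)$. For $f$ in the space $H(\D)$ of analytic functions put $f_r(z)=f(rz)$. The \emph{Bergman space} $L^p_a(\omega)$ and the \emph{Hardy space} $H^p$, $0<p<\infty$, are defined by the finiteness of
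\[
\|f\|_{L^p_a(\omega)}^p=\int_\D|f|^p\omega\,dA=\int_0^1\|f_r\|_p^p\,\omega(r)\,2r\,dr
\quad\text{and}\quad
\|f\|_{H^p}=\sup_{r<1}\|f_r\|_p .
\]
Each $g\in H(\D)$ induces the \emph{Volterra type integration operator}
\[
J_gf(z)=\int_0^zf(\zeta)g'(\zeta)\,d\zeta,\qquad z\in\D .
\]

By work of Pommerenke \cite{Po}, Aleman and Siskakis \cite{AS}, and Aleman and Cima \cite{AC}, the norm of $J_g$ on $H^q$ is comparable to the $BMOA$ seminorm of $g$ for every $0<q<\infty$. The study of $J_g$ from standard weighted Bergman spaces to Hardy spaces was begun by Wu \cite{Wu} and completed by Miihkinen, Pau, Per\"al\"a and Wang \cite{MPPW}. Essential norms were found by Chen, Pau and Wang \cite{CPW}. Duan, Wang and Wang \cite{DWW} characterized boundedness and compactness in both directions for the class $\mathcal D$ of weights whose tails are forward and reverse doubling. The recent papers \cite{DL,ZG} treat fractional versions of $J_g$, still for Bergman weights in $\mathcal D$. For the larger class $\widehat{\mathcal D}$, defined by $\widehat\omega(r)\le C\widehat\omega(\frac{1+r}2)$ alone, Pel\'aez and R\"atty\"a \cite{PR15} developed Carleson measures and tent spaces.

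In this paper we remove every hypothesis on the radial weight. The restriction to $\mathcal D$ is essential to the earlier method, because the Littlewood--Paley formula for $L^p_a(\omega)$ holds only in that class \cite{PR21}. The answer also changes outside $\mathcal D$, in two ways.

First, the tail of $\omega$ has to be replaced by the \emph{moment function}
\[
\Omega(h)=\int_\D|z|^{\frac1h-1}\omega(z)\,dA(z),\qquad0<h\le1,
\]
which is positive, increasing, and tends to $0$ with $h$. Second, scales on which $\Omega$ is essentially constant have to be treated together. Let $\Delta_j$, $j\ge0$, be the \emph{generation} of half-open dyadic arcs $I\subset\T$ of normalized length $|I|=2^{-j}$, and let $\Delta=\bigcup_j\Delta_j$. The \emph{layers} of $\omega$ are
\[
\cL_n=\{I\in\Delta:\ 2^{-n-1}<\Omega(|I|)\le2^{-n}\},\qquad n\in\mathbb Z .
\]
Each layer is a finite, possibly empty, union of consecutive generations. For a nonnegative sequence $\lambda=(\lambda_I)_{I\in\Delta}$, $0<a<\infty$ and $0<b\le\infty$, put
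\[
\lambda_n^*=\sup_{I\in\cL_n}\lambda_I\chi_I,\qquad
G_b(\lambda)(\xi)=\big\|(\lambda_n^*(\xi))_n\big\|_{\ell^b},\qquad
\|\lambda\|_{a,b}=\|G_b(\lambda)\|_a .
\]

We use the Carleson squares $S(I)=\{r\xi:\xi\in I,\ 1-|I|\le r<1\}$, the Stolz regions $\Gamma(\xi)=\{z:|z-\xi|<2(1-|z|)\}$, and the tent quasi-norms
\[
\|F\|_{T^a_2}^a=\int_\T\Big(\int_{\Gamma(\xi)}|F|^2dA\Big)^{a/2}d\xi .
\]
Given $p$ and $q$, fix any $0<\e<\min\{q,2\}$ and attach to $g$ the sequence
\[
\beta_I=\frac{\|g'\chi_{S(I)}\|_{T^\e_2}}{|I|^{1/\e}\,\Omega(|I|)^{1/p}},\qquad I\in\Delta .
\]
Its restrictions to the arcs with $|I|\le2^{-k}$ and to the subarcs of $K\in\Delta$ are denoted by $\beta^{(k)}$ and $\beta^K$. Finally, let
\[
\gamma=1+\frac1q-\frac1p,\qquad \frac1t=\max\Big\{\frac12-\frac1p,\,0\Big\},\qquad \frac1s=\frac1q-\frac1p\quad(\text{if }q<p).
\]

Our first two theorems concern operators from Bergman spaces to Hardy spaces.

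\begin{theorem}\label{T1}
Let $0<p,q<\infty$, let $\omega$ be any radial weight and let $g\in H(\D)$. For integers $k\ge0$ define $\cN_k$ as follows.
\begin{description}
\item[(A)] If $p<q$, then
\[
\cN_k=\sup_{1-|z|\le2^{-k}}\frac{(1-|z|)^\gamma|g'(z)|}{\Omega(1-|z|)^{1/p}} .
\]
\item[(B)] If $p=q\le2$, then
\[
\cN_k=\sup_{K\in\Delta,\ |K|\le2^{-k}}\frac1{\Omega(|K|)^{1/p}}\Big(\frac1{|K|}\int_{S(K)}|g'(z)|^2(1-|z|)\,dA(z)\Big)^{1/2}.
\]
\item[(C)] If $p=q>2$, then $\cN_k=\sup\big\{|K|^{-1/t}\|\beta^K\|_{t,t}:K\in\Delta,\ |K|\le2^{-k}\big\}$.
\item[(D)] If $q<p$, then $\cN_k=\|\beta^{(k)}\|_{s,t}$.
\end{description}
Then $J_g:L^p_a(\omega)\to H^q$ is bounded if and only if $\cN_0<\infty$, and $\|J_g\|\asymp\cN_0$. The constants depend only on $p$, $q$ and $\e$.
\end{theorem}

The essential norm $\|J_g\|_e$ is the distance from $J_g$ to the compact operators.

\begin{theorem}\label{T2}
In the setting of Theorem \ref{T1}, suppose that $J_g$ is bounded. Then $\|J_g\|_e\asymp\lim_{k\to\infty}\cN_k$, with constants depending only on $p$, $q$ and $\e$. In particular, $J_g$ is compact if and only if $\cN_k\to0$. If $p>\max\{2,q\}$, then boundedness implies compactness.
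\end{theorem}

For the opposite direction we measure the oscillation of $g$ one circle at a time. For an arbitrary arc $I\subset\T$ put
\[
O_g(I)=\int_{1-|I|}^1\Big(\min_{c\in\mathbb C}\int_I|g(r\xi)-c|^q\,d\xi\Big)\omega(r)\,2r\,dr .
\]
For a positive measure $\mu$ on $\D$ write $\widetilde\mu(\xi)=\int_{\Gamma(\xi)}(1-|z|)^{-1}d\mu(z)$.

\begin{theorem}\label{T3}
Let $0<p,q<\infty$, let $\omega$ be any radial weight and let $g\in H(\D)$. The following hold for $J_g:H^p\to L^q_a(\omega)$, with constants depending only on $p$ and $q$.
\begin{description}
\item[(A)] If $p\le q$, then $J_g$ is bounded if and only if $O_g(I)/|I|^{q/p}$ is bounded. In that case
\[
\|J_g\|^q\asymp\sup_I\frac{O_g(I)}{|I|^{q/p}},\qquad
\|J_g\|_e^q\asymp\limsup_{|I|\to0}\frac{O_g(I)}{|I|^{q/p}} .
\]
\item[(B)] If $q<p$, let $d\mu=|g-g(0)|^q\omega\,dA$. Then boundedness and compactness of $J_g$ are both equivalent to $\widetilde\mu\in L^{p/(p-q)}(\T)$, and $\|J_g\|^q\asymp\|\widetilde\mu\|_{p/(p-q)}$.
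\end{description}
\end{theorem}

\begin{remark}
If $\omega\in\widehat{\mathcal D}$, then $\Omega(1-r)$ is comparable to $\widehat\omega(r)$ \cite[Lemma 2.1]{Pe}. If $\omega\in\mathcal D$, then in addition each layer has boundedly many generations. This is why neither moments nor layers appear in \cite{DWW}. Section \ref{examples} shows that the conditions of \cite[Theorem 1.1]{DWW} are not sufficient in $\widehat{\mathcal D}$, and are not necessary for general weights. As far as we know, the three theorems are new already for $\omega\in\widehat{\mathcal D}\setminus\mathcal D$. We do not consider non-radial weights.
\end{remark}

\begin{remark}
The main step for Theorem \ref{T1} is to replace $\Omega$ by a doubling minorant. Hardy's convexity theorem controls $f$ in terms of this minorant. The maximum principle then moves $g'$ to the scales where the minorant touches $\Omega$. Several tools are borrowed. Testing with random signs is Luecking's method \cite{Lu93}. The stopping time in Lemma \ref{sparse} is of the type used in sparse domination \cite{LN}. The use of large subsets of arcs comes from Frazier and Jawerth \cite{FJ}, and Cases A--D below are a layered variant of multiplier theorems of Verbitsky \cite{Ve}.
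\end{remark}

We write $a\lesssim b$ if $a\le Cb$, where $C$ depends only on the exponents involved, and $a\asymp b$ if $a\lesssim b\lesssim a$. We put $\av h_{\tau,I}=(|I|^{-1}\int_I|h|^\tau)^{1/\tau}$ and $\av h_I=\av h_{1,I}$. The Hardy--Littlewood maximal operator is $M$, and $M_\tau h=(M|h|^\tau)^{1/\tau}$. The nontangential maximal function $Nf$ is taken over Stolz regions of a large fixed aperture, so that $\|Nf\|_p\lesssim\|f\|_{H^p}$ \cite{Ga}.

\section{From Bergman spaces to Hardy spaces}

This section proves Theorems \ref{T1} and \ref{T2}. We reduce both to one inequality for sequences, and then solve that inequality in the four cases.

\subsection{Reduction to a multiplier problem}

Let $\cM_k\in[0,\infty]$ be the best constant in
\[
\|\lambda\beta^{(k)}\|_{q,2}\le\cM_k\|\lambda\|_{p,p},\qquad\lambda\ge0 .
\]
By monotone convergence, finitely supported $\lambda$ suffice. Testing on one arc gives
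\begin{equation}\label{one}
\beta_I\le\cM_k|I|^{\frac1p-\frac1q},\qquad|I|\le2^{-k}.
\end{equation}

\begin{proposition}\label{red}
For $J_g:L^p_a(\omega)\to H^q$ we have $\|J_g\|\asymp\cM_0$. If this quantity is finite, then $\|J_g\|_e\asymp\lim_k\cM_k$.
\end{proposition}

We need several lemmas. The first is the Fefferman--Stein inequality \cite{FS}, together with its weighted form \cite{AJ}.

\begin{lemma}\label{FS}
If $0<a<\infty$, $0<b\le\infty$ and $0<\tau<\min\{a,b\}$, then
\[
\|(M_\tau h_n)_n\|_{L^a(\ell^b)}\lesssim\|(h_n)_n\|_{L^a(\ell^b)} .
\]
The same holds for the measure $v\,d\xi$ if $v$ is a Muckenhoupt $A_{a/\tau}$ weight, with a constant that also depends on a bound for the characteristic of $v$.
\end{lemma}

In particular, if $E_I\subset I$ and $|E_I|\ge|I|/2$, then
\begin{equation}\label{half}
\begin{split}
\|(\lambda_I\chi_I)_I\|_{L^a(\ell^b)}&\lesssim\|(\lambda_I\chi_{E_I})_I\|_{L^a(\ell^b)},\\
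\|\lambda\|_{a,b}&\lesssim\Big\|\Big(\sup_{I\in\cL_n}\lambda_I\chi_{E_I}\Big)_n\Big\|_{L^a(\ell^b)}.
\end{split}
\end{equation}

Let $Q_I=\{z\in S(I):|z|<1-|I|/2\}$. The sets $Q_I$, $I\in\Delta$, partition $\D$. The union of those with $\xi\in I$ lies in a Stolz region at $\xi$ of fixed aperture, and $\Gamma(\xi)$ meets $Q_I$ only if $M\chi_I(\xi)\gtrsim1$. Tent quasi-norms with different apertures are equivalent (see \cite{MPPW}). So Lemma \ref{FS} gives
\[
\|F\|_{T^a_2}\asymp\Big\|\Big(\sum_{I\in\Delta}\chi_I\int_{Q_I}|F|^2dA\Big)^{1/2}\Big\|_a .
\]
Calder\'on's area theorem \cite{Pav} says that $\|F\|_{H^q}\asymp\|F'\|_{T^q_2}$ for analytic $F$ with $F(0)=0$. Hence
\begin{equation}\label{area}
\|J_gf\|_{H^q}\asymp\Big\|\Big(\sum_{I\in\Delta}\chi_I\int_{Q_I}|fg'|^2dA\Big)^{1/2}\Big\|_q .
\end{equation}
For dyadic arcs put
\[
b_I=\Big(\int_{Q_I}|g'|^2dA\Big)^{1/2},\qquad A_K=\Big(\sum_{I\subset K}b_I^2\chi_I\Big)^{1/2}.
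\]
Then
\begin{equation}\label{beta}
\Omega(|K|)^{1/p}\beta_K\asymp\av{A_K}_{\e,K}\ge b_K .
\end{equation}

A \emph{null sequence} in a space $X$ is a sequence in its closed unit ball that tends to $0$ locally uniformly in $\D$.

\begin{lemma}\label{ess}
Let each of $X,Y$ be a Hardy space or a Bergman space with a radial weight, and let $J_g:X\to Y$ be bounded. Then $\|J_g\|_e\asymp\sup\limsup_i\|J_gf_i\|_Y$, where the supremum is over all null sequences $(f_i)$ in $X$.
\end{lemma}

\begin{proof}
The unit ball of $X$ is a normal family, so $f\mapsto f_r$ is a compact contraction on $X$. Take $r_i\to1$. There are $h_i$ in the unit ball with $\|J_g(h_i-(h_i)_{r_i})\|_Y\ge\frac12\|J_g\|_e$. A fixed multiple of $h_i-(h_i)_{r_i}$ is a null sequence, which proves the upper estimate.

Now let $T$ be compact and let $(f_i)$ be a null sequence. Pass to a subsequence along which $\|J_gf_i\|_Y$ tends to its upper limit and $Tf_i$ converges. Since $J_gf_l\to0$ locally uniformly, Fatou's lemma gives
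\[
\|J_gf_i\|_Y\le\liminf_l\|J_g(f_i-f_l)\|_Y\lesssim\|J_g-T\|+\limsup_l\|Tf_i-Tf_l\|_Y .
\]
Let $i\to\infty$.
\end{proof}

The next lemma shows that domination of moments implies domination of Bergman norms. It rests on approximating a logarithmically convex function by a positive sum of powers, an idea found in \cite{EK,AD}.

\begin{lemma}\label{mom}
Let $\nu,\mu$ be finite positive measures on $(0,1)$ with $\int r^xd\nu\le\int r^xd\mu$ for all $x\ge0$. Then
\[
\int\|f_r\|_p^p\,d\nu(r)\le8e\int\|f_r\|_p^p\,d\mu(r),\qquad f\in H(\D),\ 0<p<\infty .
\]
\end{lemma}

\begin{proof}
Let $f\not\equiv0$. By Hardy's convexity theorem \cite{Du}, $\phi(u)=\log\|f_{e^u}\|_p^p$ is convex and nondecreasing for $u<0$. For each $v<0$ choose a supporting line $\ell_v$ of $\phi$ at $v$. Its slope is nonnegative, and $U_v=\{u<0:\phi(u)-\ell_v(u)<1\}$ is an open interval containing $v$. Cover a compact interval $F\subset(-\infty,0)$ by a minimal finite family of the $U_v$. Such a family splits into two families of pairwise disjoint intervals.

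Let $v_1<\dots<v_m$ be the points of one of these two families. The function $\ell_{v_{i+1}}-\ell_{v_i}$ is nondecreasing. By disjointness it is at least $1$ at $v_{i+1}$ and at most $-1$ at $v_i$. Thus, for each $u<0$, the numbers $\ell_{v_i}(u)$ with $v_i\le u$ are $1$-separated, and so are those with $v_i>u$. All are at most $\phi(u)$, so $\sum_ie^{\ell_{v_i}(u)}\le4e^{\phi(u)}$.

Let $\Psi(r)$ be the sum of $e^{\ell_v(\log r)}$ over both families. It is a positive combination of powers $r^x$ with $x\ge0$. Moreover $\Psi(r)\le8\|f_r\|_p^p$ for all $r$, and $\|f_r\|_p^p\le e\Psi(r)$ if $\log r\in F$. Therefore
\[
\int_{\log r\in F}\|f_r\|_p^p\,d\nu\le e\int\Psi\,d\nu\le e\int\Psi\,d\mu\le8e\int\|f_r\|_p^p\,d\mu .
\]
Let $F$ increase to $(-\infty,0)$.
\end{proof}

\begin{lemma}\label{sparse}
Let $\cL$ be a finite union of consecutive generations. Let $c_I\ge0$, $c^*=\sup_{I\in\cL}c_I\chi_I$ and $\tau>0$. There are a family $\cS\subset\cL$ and pairwise disjoint sets $E_K\subset K$, $K\in\cS$, with $|E_K|\ge|K|/2$, such that
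\[
\sum_{I\in\cL}c_I^2b_I^2\chi_I\lesssim\sum_{K\in\cS}\av{c^*}_{\tau,K}^2\av{A_K}_{\e,K}^2\chi_K .
\]
\end{lemma}

\begin{proof}
Put the first generation of $\cL$ in $\cS$. The children of $K\in\cS$ are the maximal arcs $I\in\cL$, $I\subset K$, for which
\[
c_I>4^{1/\tau}\av{c^*}_{\tau,K}\qquad\text{or}\qquad\Big(\sum_{I\subset I'\subset K}b_{I'}^2\Big)^{1/2}>4^{1/\e}\av{A_K}_{\e,K}.
\]
By Chebyshev's inequality they cover at most half of $K$. Let $E_K$ be the rest of $K$, add the children to $\cS$, and repeat.

Consider the arcs of $\cL$ that contain a given point and lie in $K$ but in no child of $K$. They form a chain, and both inequalities fail for each of them. So their contribution to the left side is $\lesssim\av{c^*}_{\tau,K}^2\av{A_K}_{\e,K}^2$. Sum over $K\in\cS$.
\end{proof}

\begin{lemma}\label{max}
Let $L>0$, $I\in\Delta_j$ and $l>j$. There is $I'\in\Delta_l$ such that
\[
b_I\lesssim|I|\sup_{Q_I}|g'|\lesssim2^{l-j}\Big(1+\frac{\operatorname{dist}(I,I')}{|I|}\Big)^{-L}b_{I'} .
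\]
\end{lemma}

\begin{proof}
The first inequality is clear. Let $|g'|$ attain its maximum over $\overline{Q_I}$ at $w$, and put $r=1-\frac34\,2^{-l}>|w|$. The maximum principle for $g'(z)(1-\overline wz)^{-L}$ gives a point $z$ with $|z|=r$ and
\[
|g'(w)|\le|g'(z)|\Big(\frac{1-|w|^2}{|1-\overline wz|}\Big)^L .
\]
The open disk with center $z$ and radius $2^{-l-2}$ meets at most two of the sets $Q_{I'}$, and these have $I'\in\Delta_l$. By subharmonicity, $2^{-l}|g'(z)|\lesssim b_{I'}$ for one of them. Finally, $1-|w|^2\lesssim|I|$ and $|1-\overline wz|\gtrsim|I|+\operatorname{dist}(I,I')$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{red}]
We may assume that $g$ is not constant.

\emph{Sufficiency.} Suppose $\cM_k<\infty$. For $f\in L^p_a(\omega)$ put $a_I=\sup_{Q_I}|f|$. We shall prove that
\begin{equation}\label{goal}
\Big\|\Big(\sum_{|I|\le2^{-k}}a_I^2b_I^2\chi_I\Big)^{1/2}\Big\|_q\lesssim\cM_k\|f\|_{L^p_a(\omega)} .
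\end{equation}
By \eqref{area}, the case $k=0$ gives $\|J_g\|\lesssim\cM_0$. Along a null sequence, the finitely many arcs with $|I|>2^{-k}$ contribute $o(1)$ to \eqref{area}. So \eqref{goal} and Lemma \ref{ess} also give $\|J_g\|_e\lesssim\cM_k$.

\textbf{Step 1.} For every $c\ge0$ supported on arcs with $|I|\le2^{-k}$,
\begin{equation}\label{solid}
\Big\|\Big(\sum_Ic_I^2b_I^2\chi_I\Big)^{1/2}\Big\|_q\lesssim\cM_k\Big(\sum_n2^{-n}\|c_n^*\|_p^p\Big)^{1/p}.
\end{equation}
To see this, apply Lemma \ref{sparse} with $\tau=p/2$ to $\{I\in\cL_n:|I|\le2^{-k}\}$, obtaining a family $\cS_n$. Put $\lambda_K=2^{-n/p}\av{c_n^*}_{p/2,K}$ for $K\in\cL_n$. By \eqref{beta} and \eqref{half}, the left side of \eqref{solid} is at most a constant times
\[
\Big\|\Big(\sum_n\sum_{K\in\cS_n}\lambda_K^2\beta_K^2\chi_{E_K}\Big)^{1/2}\Big\|_q\le\|\lambda\beta^{(k)}\|_{q,2}\le\cM_k\|\lambda\|_{p,p}.
\]
The first inequality holds because the sets $E_K$ are disjoint within each layer. Since $\lambda_n^*\le2^{-n/p}M_{p/2}c_n^*$, the maximal theorem gives \eqref{solid}.

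\textbf{Step 2.} We construct the doubling minorant. Let $\Omega_j=\Omega(2^{-j})$ and $\kappa=p(2+1/\e)$. By Lemma \ref{max} with $I=\T$, the numbers $2^l\max_{I'\in\Delta_l}b_{I'}$, $l\ge1$, are bounded away from zero. By \eqref{one} and \eqref{beta}, so are the numbers $2^{lp(1+1/q)}\Omega_l$. Hence $2^{\kappa l}\Omega_l\to\infty$, and we can define
\[
W_j=\min_{l\ge j}2^{\kappa(l-j)}\Omega_l,\qquad j\ge0 .
\]
Since $\Omega_j$ decreases, so does $W_j$. Also $W_j=\min\{\Omega_j,2^\kappa W_{j+1}\}$.

Call $j$ \emph{good} if $W_j=\Omega_j$, and \emph{bad} otherwise. Any $l$ attaining the minimum is good, so there are infinitely many good indices. For bad $j$ let $l(j)$ be the first good index after $j$. Then
\begin{equation}\label{bad}
W_j=2^\kappa W_{j+1}=2^{\kappa(l(j)-j)}\Omega_{l(j)} .
\end{equation}

Put $\rho_j=1-2^{-j-2}$ and $P_j=\|f_{\rho_j}\|_p^p$. If $|I|\ge2^{-j}$ and $z\in Q_I$, then $1-|z|/\rho_j\ge|I|/4$. Thus $a_I\le Nf_{\rho_j}$ on $I$, and
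\begin{equation}\label{ntm}
\Big\|\sup_{|I|\ge2^{-j}}a_I\chi_I\Big\|_p^p\lesssim P_j .
\end{equation}
Let $\nu=\sum_j(W_j-W_{j+1})\delta_{\rho_j}$. Given $x\ge0$, take the least $l\ge0$ with $x\le2^l-1$. For $j<l$ we have $W_j\le2^{\kappa(l-j)}W_l$ and $\rho_j^x\lesssim\exp(-2^{l-j-3})$. Therefore
\[
\int r^xd\nu\lesssim W_l\Big(1+\sum_{j<l}2^{\kappa(l-j)}\exp(-2^{l-j-3})\Big)\lesssim\Omega_l\le\int_\D|z|^x\omega\,dA .
\]
Lemma \ref{mom} now yields
\begin{equation}\label{WP}
\sum_j(W_j-W_{j+1})P_j\lesssim\|f\|_{L^p_a(\omega)}^p .
\end{equation}

\textbf{Step 3.} We estimate the good generations in \eqref{goal}. Let $c_I=a_I$ if $I\in\Delta_j$ with $j\ge k$ good, and let $c_I=0$ otherwise. If $\cL_n$ contains a good generation, let $j_n$ be the index of the last one. Let $i_n$ be the first index with $\Omega_{i_n}\le2^{-n-2}$. Then $W_{j_n}-W_{i_n}\ge2^{-n-2}$. Since $P_j$ increases, \eqref{ntm} gives
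\[
2^{-n}\|c_n^*\|_p^p\lesssim2^{-n}P_{j_n}\le4\sum_{j_n\le j<i_n}(W_j-W_{j+1})P_j .
\]
The generations in this sum lie in $\cL_n\cup\cL_{n+1}$, so each $j$ occurs for at most two values of $n$. The required bound follows from \eqref{solid} and \eqref{WP}.

\textbf{Step 4.} We move the bad generations to good ones. Let $I\in\Delta_j$ with $j\ge k$ bad. Take $I'\in\Delta_{l(j)}$ from Lemma \ref{max} with $L=1+1/\e$. Write $d_I=l(j)-j$ and $R_I=1+\operatorname{dist}(I,I')/|I|$. Then
\[
b_I\lesssim2^{d_I}R_I^{-1-1/\e}b_{I'},\qquad\chi_I\lesssim(2^{d_I}R_I)^{1/\e}M_\e\chi_{I'} .
\]
By Lemma \ref{FS}, the contribution of these arcs to \eqref{goal} is at most a constant times the left side of \eqref{solid}, where now
\[
c_K^2=\sum_{I:\,I'=K}2^{2d_I(1+1/\e)}R_I^{-2}a_I^2 .
\]
Summing one generation at a time shows that $\sum_{I:\,I'=K}2^{-2d_I}R_I^{-2}\lesssim1$. Hence
\[
c_K^p\lesssim\max_{I:\,I'=K}2^{\kappa d_I}a_I^p\le\sum_{I:\,I'=K}2^{\kappa d_I}a_I^p .
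\]
Using $|I'|\le|I|$, \eqref{bad} and \eqref{ntm}, we obtain
\[
\sum_n2^{-n}\|c_n^*\|_p^p\lesssim\sum_K\Omega(|K|)c_K^p|K|\lesssim\sum_{j\text{ bad}}W_j\sum_{I\in\Delta_j}a_I^p|I|\lesssim\sum_{j\text{ bad}}W_jP_j .
\]
For bad $j$ we have $W_j-W_{j+1}=(1-2^{-\kappa})W_j$. So \eqref{WP} and \eqref{solid} complete the proof of \eqref{goal}.

\smallskip
\emph{Necessity.} Let $J_g$ be bounded, and let $\mathcal R_k$ be its norm on the functions divisible by $z^{2^k-1}$. Then $\mathcal R_0=\|J_g\|$. Unit vectors taken from these subspaces, one for each $k$, form a null sequence. Hence $\lim_k\mathcal R_k\lesssim\|J_g\|_e$ by Lemma \ref{ess}. It remains to prove that $\cM_k\lesssim\mathcal R_k$.

Let $\lambda\ge0$ be supported on finitely many arcs with $|I|\le2^{-k}$. Below, $n$ runs over the indices with $\lambda_n^*\not\equiv0$. Let $h_n$ be the largest length of an arc of $\cL_n$ in the support of $\lambda$. Put
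\[
m_n=\lceil1/p\rceil\Big(\frac1{h_n}-1\Big),\qquad
H_n(z)=\Big(\int_\T\frac{\xi+z}{\xi-z}\,\lambda_n^*(\xi)^{p/2}\,d\xi\Big)^{2/p}.
\]
The integers $m_n\ge2^k-1$ increase with $n$, and
\begin{equation}\label{mn}
\int_\D|z|^{\min\{1,p\}m_n}\omega\,dA\le\Omega(h_n)\le2^{-n}.
\end{equation}
The Herglotz integral is bounded from $L^2$ to $H^2$, so $\|H_n\|_{H^p}\lesssim\|\lambda_n^*\|_p$. The Poisson integral of $\chi_K$ is $\gtrsim1$ on $S(K)$, and $(1-h)^{1/h-1}\ge1/e$. Therefore
\begin{equation}\label{low}
|z^{m_n}H_n(z)|\gtrsim\lambda_K,\qquad z\in S(K),\ K\in\cL_n .
\end{equation}

For signs $\sigma_n=\pm1$ let $F_\sigma=\sum_n\sigma_n2^{n/p}z^{m_n}H_n$. We claim that
\begin{equation}\label{test}
\|F_\sigma\|_{L^p_a(\omega)}^p\lesssim\sum_n\|H_n\|_{H^p}^p\lesssim\|\lambda\|_{p,p}^p .
\end{equation}
For $p\le1$ this follows at once from \eqref{mn}. For $p>1$ put $U_n=\sum_{i\le n}2^{i/p}\|H_i\|_{H^p}$. Let $n^+$ be the index following $n$, and read $r^{m_{n^+}}$ as $0$ for the last $n$. Minkowski's inequality, summation by parts and Jensen's inequality give
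\[
\|(F_\sigma)_r\|_p^p\le\Big(\sum_nU_n(r^{m_n}-r^{m_{n^+}})\Big)^p\le\sum_nU_n^pr^{m_n}.
\]
By \eqref{mn}, the left side of \eqref{test} is then at most $\sum_n\big(\sum_{i\le n}2^{(i-n)/p}\|H_i\|_{H^p}\big)^p$. Young's convolution inequality proves the claim.

For vectors $x_n$ in a Hilbert space, the Kahane--Khinchine inequality states that $\mathbb E_\sigma\|\sum\sigma_nx_n\|^q\asymp(\sum\|x_n\|^2)^{q/2}$. Apply it in \eqref{area} at each point of $\T$, and use \eqref{low} and \eqref{test}. With $V_n=2^{n/p}\sup_{K\in\cL_n}\lambda_KA_K$, this gives
\[
\|(V_n)_n\|_{L^q(\ell^2)}^q\lesssim\mathbb E_\sigma\|J_gF_\sigma\|_{H^q}^q\lesssim\mathcal R_k^q\|\lambda\|_{p,p}^q .
\]
By \eqref{beta} we have $(\lambda\beta)_n^*\lesssim M_\e V_n$. Since $\e<\min\{q,2\}$, Lemma \ref{FS} yields $\|\lambda\beta\|_{q,2}\lesssim\mathcal R_k\|\lambda\|_{p,p}$.
\end{proof}

\subsection{Case A}

\begin{proposition}\label{PA}
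If $p<q$, then $\cM_k\asymp\cN_k$.
\end{proposition}

\begin{proof}
Let $\alpha=1/p-1/q=1-\gamma>0$. If $I\subset K$ and $|K|\le2^{-k}$, then $b_I\lesssim\cN_k|I|^\alpha\Omega(|K|)^{1/p}$. Summing a geometric series in \eqref{beta} gives $\beta_K\lesssim\cN_k|K|^\alpha$. Now let $\|\lambda\|_{p,p}=1$ and $\Lambda=\sup_I\lambda_I\chi_I$. Then $\|\Lambda\|_p\le1$ and $\lambda_I\le|I|^{-1/p}$. Splitting the sum below at $2^j=\Lambda^p$, we get
\[
G_2(\lambda\beta^{(k)})\lesssim\cN_k\sum_{j\ge0}2^{-j\alpha}\min\{\Lambda,2^{j/p}\}\lesssim\cN_k\Lambda^{p/q}.
\]
Thus $\cM_k\lesssim\cN_k$.

Conversely, let $2^{-j-1}<1-|z|\le2^{-j}$ with $j\ge k$. By Lemma \ref{max}, \eqref{beta} and \eqref{one},
\[
2^{-j}|g'(z)|\lesssim\max_{I'\in\Delta_{j+1}}b_{I'}\lesssim\cM_k2^{-j\alpha}\Omega(2^{-j-1})^{1/p}\le\cM_k2^{-j\alpha}\Omega(1-|z|)^{1/p}.\qedhere
\]
\end{proof}

\subsection{Case B}

\begin{proposition}\label{PB}
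If $p=q\le2$, then $\cM_k\asymp\cN_k$.
\end{proposition}

\begin{proof}
By \eqref{one} and the inclusion $\ell^p\subset\ell^2$, we have $\cM_k=\sup_{|K|\le2^{-k}}\beta_K$. Also
\[
\cN_k\asymp\sup_{|K|\le2^{-k}}\Omega(|K|)^{-1/p}\av{A_K}_{2,K}.
\]
Since $\e<2$, H\"older's inequality gives $\cM_k\lesssim\cN_k$. For the converse, fix $K_0\in\Delta_j$ with $j\ge k$. Apply Lemma \ref{sparse} to the generations $j,\dots,m$, with $c_I=1$ for $I\subset K_0$ and $c_I=0$ otherwise. After integration,
\[
\sum_{I\subset K_0,\ |I|\ge2^{-m}}b_I^2|I|\lesssim\sum_{K\in\cS,\ K\subset K_0}\av{A_K}_{\e,K}^2|E_K|\lesssim\cM_k^2\,\Omega(|K_0|)^{2/p}|K_0| .
\]
Let $m\to\infty$.
\end{proof}

\subsection{Case C}

\begin{proposition}\label{PC}
If $p=q>2$, then $\cM_k\asymp\cN_k$.
\end{proposition}

\begin{proof}
Suppose $\cN_k<\infty$. For $|I|\le2^{-k}$ let $E_I=\{\xi\in I:G_t(\beta^I)(\xi)^t\le2\cN_k^t\}$. Then $|E_I|\ge|I|/2$. If $\xi$ lies in one of these sets, let $K$ be the largest arc with $\xi\in E_K$. Then
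\[
\sum_n\ \sup_{I\in\cL_n,\ |I|\le2^{-k}}\beta_I^t\chi_{E_I}(\xi)\le G_t(\beta^K)(\xi)^t\le2\cN_k^t .
\]
As $1/2=1/p+1/t$, \eqref{half} and H\"older's inequality in $n$ give $\|\lambda\beta^{(k)}\|_{p,2}\lesssim\cN_k\|\lambda\|_{p,p}$.

Conversely, suppose $\cM_k<\infty$ and $|K|\le2^{-k}$. Let $y$ be the restriction of $\beta^K$ to finitely many generations. Put $B=G_t(y)$ and $\lambda=y^{t/p}$. Then $G_p(\lambda)^p=G_2(\lambda y)^2=B^t$, so
\[
\av{B^t}_K^{p/2}\le\av{B^{tp/2}}_K\le\cM_k^p\av{B^t}_K .
\]
Thus $\av B_{t,K}\le\cM_k$, and monotone convergence gives $\cN_k\le\cM_k$.
\end{proof}

\subsection{Case D}

\begin{proposition}\label{PD}
If $q<p$, then $\cM_k\asymp\cN_k$.
\end{proposition}

\begin{proof}
We have $G_2(\lambda\beta^{(k)})\le G_p(\lambda)G_t(\beta^{(k)})$, so H\"older's inequality gives $\cM_k\le\cN_k$. Conversely, suppose $\cM_k<\infty$. Let $y$ be the restriction of $\beta^{(k)}$ to finitely many generations, and put $B=G_t(y)$. It suffices to find $\lambda$ with
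\begin{equation}\label{extr}
\|\lambda\|_{p,p}^p\lesssim\int_\T B^s\lesssim\|\lambda y\|_{q,2}^q .
\end{equation}
Indeed, this gives $\|B\|_s\lesssim\cM_k$, and monotone convergence finishes the proof.

Let $p\le2$, so that $B=\sup_Iy_I\chi_I$. Put $\lambda_I=y_I^{s/p}$ if $I$ is a maximal member of $\{K:2^i<y_K\le2^{i+1}\}$ for some $i\in\mathbb Z$, and $\lambda_I=0$ otherwise. Then $\sum_I\lambda_I^p\chi_I\lesssim B^s$ and $\sup_I\lambda_Iy_I\chi_I\gtrsim B^{s/q}$. This proves \eqref{extr}.

Let $p>2$, and consider only arcs with $y_I>0$. Let $u_I>0$ be a median of $B$ on $I$. For real $a>-t$ put
\[
B_a=\sum_n\sup_{I\in\cL_n}y_I^tu_I^a\chi_I,\qquad Z(a)=\int_\T B_a^{s/(t+a)} .
\]
Note that $Z(0)=\int_\T B^s$. We claim that $Z(a)\asymp Z(0)$ for each fixed $a$. Whatever the sign of $a$, we have $u_I^a\le B^a$ on at least half of $I$. So \eqref{half} gives $Z(a)\lesssim Z(0)$. Next choose $a'>-t$ and $0<\theta<1$ with $\theta a+(1-\theta)a'=0$. H\"older's inequality gives $B_0\le B_a^\theta B_{a'}^{1-\theta}$. A second application, with $\theta'=\theta(t+a)/t\in(0,1)$, gives
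\[
Z(0)\le Z(a)^{\theta'}Z(a')^{1-\theta'}\lesssim Z(a)^{\theta'}Z(0)^{1-\theta'} .
\]
Since $Z(0)<\infty$, the claim follows.

Take $\lambda_I=y_I^{t/p}u_I^{(s-t)/p}$ and $a=2(s-t)/p$. Then $\lambda_I^2y_I^2=y_I^tu_I^a$ and $t+a=2s/q$. Hence $\|\lambda\|_{p,p}^p=Z(s-t)$ and $\|\lambda y\|_{q,2}^q=Z(a)$, which proves \eqref{extr}.
\end{proof}

Propositions \ref{red} and \ref{PA}--\ref{PD} give Theorem \ref{T1} and the estimate in Theorem \ref{T2}. If $p>\max\{2,q\}$, then $t<\infty$. Since each layer is finite, $G_t(\beta^{(k)})\to0$ wherever $G_t(\beta)<\infty$. So $\cN_0<\infty$ implies $\cN_k\to0$ by dominated convergence. This completes the proof of Theorem \ref{T2}.

\subsection{Two examples}\label{examples}

For $q\le p$, the conditions in \cite[Theorem 1.1]{DWW} concern the function $\varphi(z)=(1-|z|)|g'(z)|\widehat\omega(z)^{-1/p}$. For $p\le2$ they hold if $\varphi$ is bounded. For $p>2$ they hold if $\int_0^1\max_{|z|=r}\varphi(z)^t\frac{dr}{1-r}<\infty$. Take $0<a<\min\{1,p/2\}$ and
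\[
L(r)=\log\frac e{1-r},\qquad\omega(r)=\frac{L(r)^{-1-a}}{1-r},\qquad g(z)=\sum_{j\ge1}j^{-1/2}z^{2^j}.
\]
Then $\widehat\omega=L^{-a}/a$, so $\omega\in\widehat{\mathcal D}$. Also $\varphi(z)\lesssim L(|z|)^{a/p-1/2}$, so those conditions hold. But $g$ is lacunary and its coefficients are not square summable. Hence $J_g1=g$ lies in no $H^q$. The conditions are therefore insufficient in $\widehat{\mathcal D}$ for every pair $q\le p$.

For $p<q$, the condition in \cite{DWW} is
\begin{equation}\label{old}
\sup_{z\in\D}(1-|z|)^\gamma|g'(z)|\widehat\omega(z)^{-1/p}<\infty .
\end{equation}
Assume $\gamma>0$, and put $\eta_n=2^{-2^n}$ and $c_n=1/n!$ for $n\ge1$. Let $\omega$ be $e^{-1/(1-|z|)}$ plus, for each $n$, the mass $c_n$ spread uniformly over $\{\eta_n\le1-|z|\le2\eta_n\}$. Then $\widehat\omega(1-\eta_n)\asymp c_{n+1}$, and $\Omega(h)\ge c_ne^{-4\eta_n/h}$ for all $n$ and $h$. Let
\[
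g_n'(z)=c_{n+1}^{1/p}\eta_n^{-\gamma}z^{1/\eta_n}.
\]
Evaluation at $1-\eta_n$ shows that the supremum in \eqref{old} is $\gtrsim1$ for $g_n$. On the other hand, with $h=1-|z|$ and any $R>1$,
\[
\frac{h^\gamma|g_n'(z)|}{\Omega(h)^{1/p}}\lesssim
\begin{cases}
(e^{4R}/n)^{1/p},&h\ge\eta_n/R,\\
R^{-\gamma},&\eta_{n+1}\le h<\eta_n/R,\\
\eta_l^{\gamma/2}c_{l+1}^{-1/p},&\eta_{l+1}\le h<\eta_l,\ l>n.
\end{cases}
\]
Letting $n\to\infty$ and then $R\to\infty$, we get $\|J_{g_n}\|\to0$ from Theorem \ref{T1}(A). The symbols with $g(0)=0$ and $\cN_0<\infty$ form a Banach space. By the closed graph theorem, one of them violates \eqref{old}. So the moments cannot be replaced by the tail.

\section{From Hardy spaces to Bergman spaces}

We now prove Theorem \ref{T3}. Since $(J_gf)_r=J_{g_r}f_r$, we can work on each circle separately and integrate against $\omega$ at the end.

We use two more known results. The first is the weighted area inequality of Gundy and Wheeden \cite{GW}; see \cite{Da} for bounded domains. If $v\in A_2$ and $G$ is analytic near $\overline\D$, then
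\begin{equation}\label{GW}
\int_\T|G-G(0)|^qv\,d\xi\le C\int_\T\Big(\int_{\Gamma(\xi)}|G'|^2dA\Big)^{q/2}v(\xi)\,d\xi,
\end{equation}
where $C$ depends only on $q$ and a bound for the $A_2$ characteristic of $v$. The second is the embedding theorem for $q<p$ (\cite{Lu91}; see also \cite[Theorem E]{Pau}):
\begin{equation}\label{emb}
\|\mathrm{Id}\|_{H^p\to L^q(\mu)}^q\asymp\|\widetilde\mu\|_{p/(p-q)} .
\end{equation}

The idea behind part (ii) of the next lemma comes from the work of Aleman and Pel\'aez \cite{AP} on the resolvent of $J_g$.

\begin{lemma}\label{power}
Let $G,H$ be analytic near $\overline\D$, with $\operatorname{Re}H>0$ there. Let $\kappa>0$ and $\Phi=H^\kappa$. The following hold with constants depending only on $q$ and $\kappa$.
\begin{enumerate}
\item[(i)] $\|J_G\Phi\|_{H^q}\lesssim\|(G-c)\Phi\|_{H^q}$ for every $c\in\mathbb C$.
\item[(ii)] If $\kappa q<1$, then $\|(G-G(0))\Phi\|_{H^q}\lesssim\|J_G\Phi\|_{H^q}$.
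\end{enumerate}
\end{lemma}

\begin{proof}
(i) With $F=(G-c)\Phi$ we have $J_G\Phi=F-F(0)-\kappa J_{\log H}F$. Since $|\operatorname{Im}\log H|<\pi/2$, the $BMOA$ seminorm of $\log H$ is bounded by an absolute constant. So $\|J_{\log H}F\|_{H^q}\lesssim\|F\|_{H^q}$ by \cite{AC,AS}.

(ii) Let $v=|\Phi|^q$. The functions $v^{\pm1}$ are comparable to the positive harmonic functions $\operatorname{Re}H^{\pm\kappa q}$. For any arc $I$ and $z\in Q_I$, the Poisson kernel at $z$ is $\gtrsim1/|I|$ on $I$. Hence
\[
\av v_I\lesssim v(z),\qquad\av{v^{-1}}_I\lesssim v(z)^{-1}.
\]
In particular, the $A_2$ characteristic of $v$ is $\lesssim1$. The set $E_I=\{\xi\in I:v(\xi)\le2\av v_I\}$ fills at least half of $I$. So $\Gamma(\xi)$ meets $Q_I$ only if $M\chi_{E_I}(\xi)\gtrsim1$. By \eqref{GW} and the weighted form of Lemma \ref{FS} with $\tau=\frac12\min\{q,2\}$,
\[
\|(G-G(0))\Phi\|_{H^q}^q\lesssim\int_\T\Big(\sum_{I\in\Delta}\chi_{E_I}\int_{Q_I}|G'|^2dA\Big)^{q/2}v\,d\xi .
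\]
On $E_I$ we have $v^{2/q}\lesssim\inf_{Q_I}|\Phi|^2$. Now apply \eqref{area}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(A)]
For an arc $I$ with center $\xi_I$, let $z_I=(1-|I|)\xi_I$ and
\[
\Phi_I(z)=\Big(\frac{|I|}{1-\overline{z_I}z}\Big)^{3/p}.
\]
Then $\|\Phi_I\|_{H^p}^p\le|I|$, and $|I|^{-1/p}\Phi_I\to0$ locally uniformly as $|I|\to0$.

\emph{Necessity.} Let $F=J_g\Phi_I$, $r\ge1-|I|$ and $\xi\in I$. The segment $[rz_I,r\xi]$ has length $\lesssim|I|$. On it, $|1/\Phi_I|\lesssim1$ and $|(1/\Phi_I)'|\lesssim1/|I|$. Integrating $g'=F'/\Phi_I$ by parts along this segment gives
\[
|g(r\xi)-g(rz_I)|\lesssim\max_{[z_I,\xi]}|F_r|\le NF_r(\xi).
\]
Hence $O_g(I)\lesssim\|J_g\Phi_I\|_{L^q_a(\omega)}^q$. Together with Lemma \ref{ess}, this proves both lower estimates.

\emph{Sufficiency.} Assume that $O_g(I)/|I|^{q/p}$ is bounded. Let $b_{I,r}$ and $A_{K,r}$ be the quantities $b_I$ and $A_K$ for the symbol $g_r$. For $K\in\Delta$ put
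\[
Y(K)=\int_{1-|K|}^1\|A_{K,r}\|_q^q\,\omega(r)\,2r\,dr,\qquad\mathcal C_k=\sup_{|K|\le2^{-k}}\frac{Y(K)}{|K|^{q/p}} .
\]

\textbf{Step 1.} We compare $Y$ with $O_g$. Let $K_l$ be the arc concentric with $K$ of length $2^l|K|$, for $0\le l\le\log_2(1/|K|)$. For fixed $r$, let $e_l=\min_c\int_{K_l}|g_r-c|^q$, attained at $c_l$. Integration over $K$ shows that $|K||c_l-c_0|^q\lesssim e_l+e_0\le2e_l$. Hence $\int_{K_l}|g_r-c_0|^q\lesssim2^le_l$.

We have $|\Phi_K|\asymp1$ on $S(K)$ and on $K$, and $|\Phi_K|\lesssim2^{-3l/p}$ on $K_l\setminus K_{l-1}$. By \eqref{area} and Lemma \ref{power}(i),
\[
\|A_{K,r}\|_q^q\lesssim\|J_{g_r}\Phi_K\|_{H^q}^q\lesssim\|(g_r-c_0)\Phi_K\|_{H^q}^q\lesssim\sum_l2^{l(1-3q/p)}e_l .
\]
Integrate in $r$ and use $q\ge p$ to get
\[
\frac{Y(K)}{|K|^{q/p}}\lesssim\sum_l2^{-l}\frac{O_g(K_l)}{|K_l|^{q/p}} .
\]
Consequently $\mathcal C_0\lesssim\sup_IO_g(I)/|I|^{q/p}$ and $\lim_k\mathcal C_k\lesssim\limsup_{|I|\to0}O_g(I)/|I|^{q/p}$.

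\textbf{Step 2.} For $f\in H^p$ put
\[
T_k(r)=\Big\|\Big(\sum_{|I|\le2^{-k}}\chi_I\int_{Q_I}|f_r\,(g_r)'|^2dA\Big)^{1/2}\Big\|_q^q .
\]
We show that
\begin{equation}\label{Tk}
\int_{1-2^{-k}}^1T_k(r)\,\omega(r)\,2r\,dr\lesssim\mathcal C_k\|f\|_{H^p}^q .
\end{equation}

Let $h=(Nf)^{p/2}$. Build a family $\cS$ starting from $\Delta_k$, where the children of $K\in\cS$ are the maximal dyadic $I\subset K$ with $\av h_I>2\av h_K$. They cover at most half of $K$, and the uncovered parts are pairwise disjoint. So for every $1<u<\infty$ and $\psi\in L^u(\T)$,
\begin{equation}\label{carl}
\sum_{K\in\cS}\av\psi_K^u|K|\le2\|M\psi\|_u^u\lesssim\|\psi\|_u^u .
\end{equation}
In particular, the numbers $a_K=\av h_K^{2/p}$ satisfy $\sum_{K\in\cS}a_K^p|K|\lesssim\|f\|_{H^p}^p$.

Fix $r\ge1-2^{-k}$ and let $\cS_r=\{K\in\cS:|K|\ge1-r\}$. For $|I|\le2^{-k}$, let $\pi(I)$ be the smallest arc of $\cS_r$ containing $I$. Let $\tilde I$ be the smallest dyadic arc containing $I$ with $|\tilde I|\ge1-r$. Then $\pi(I)$ is the smallest arc of $\cS$ containing $\tilde I$, so $\av h_{\tilde I}\le2\av h_{\pi(I)}$. For $z\in Q_I$ we have $1-r|z|\ge|\tilde I|/2$. Therefore $|f(rz)|\le\inf_{\tilde I}Nf\lesssim a_{\pi(I)}$, and
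\[
T_k(r)\lesssim\int_\T\Big(\sum_{K\in\cS_r}\phi_K\Big)^{q/2},\qquad\phi_K=a_K^2\sum_{\pi(I)=K}b_{I,r}^2\chi_I\le a_K^2A_{K,r}^2 .
\]

We claim that $\int(\sum\phi_K)^{q/2}\lesssim\sum\int\phi_K^{q/2}$. This is clear for $q\le2$. For $q>2$ we use a known duality argument for sparse families (see \cite{HH}). Let $u$ be conjugate to $q/2$, and let $\psi\ge0$ with $\|\psi\|_u=1$. Form $\psi_K$ from $\psi\chi_K$ by averaging over each child of $K$ that lies in $\cS_r$. Since $\phi_K$ is constant on those children, $\int\phi_K\psi=\int\phi_K\psi_K$. By \eqref{carl},
\[
\sum_{K\in\cS_r}\|\psi_K\|_u^u\le\|\psi\|_u^u+\sum_{K\in\cS}\av\psi_K^u|K|\lesssim1 .
\]
H\"older's inequality proves the claim.

Thus $T_k(r)\lesssim\sum_{K\in\cS_r}a_K^q\|A_{K,r}\|_q^q$. As $\cS$ does not depend on $r$, the left side of \eqref{Tk} is at most a constant times
\[
\sum_{K\in\cS}a_K^qY(K)\le\mathcal C_k\sum_{K\in\cS}(a_K^p|K|)^{q/p}\lesssim\mathcal C_k\|f\|_{H^p}^q .
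\]

By \eqref{area}, the case $k=0$ of \eqref{Tk} gives $\|J_g\|^q\lesssim\mathcal C_0$. Now fix $k$ and a null sequence $(f_i)$ in $H^p$. The circles with $r<1-2^{-k}$ contribute $o(1)$ to $\|J_gf_i\|_{L^q_a(\omega)}^q$. On the other circles, the arcs with $|I|>2^{-k}$ contribute at most a constant times
\[
\sup_{|z|\le1-2^{-k}}|f_i(z)|^q\,\|J_g1\|_{L^q_a(\omega)}^q=o(1).
\]
So \eqref{Tk} and Lemma \ref{ess} give $\|J_g\|_e^q\lesssim\mathcal C_k$. Step 1 completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(B)]
We may assume $g(0)=0$. Let $a=(p+q)/2$. For $f\in H^p$, $f\not\equiv0$, put
\[
\Phi(z)=\Big(\int_\T\frac{\xi+z}{\xi-z}\,|f(\xi)|^a\,d\xi\Big)^{1/a}.
\]
Then $|f|\le|\Phi|$ in $\D$. Since $p/a>1$, the M.~Riesz theorem gives $\|\Phi\|_{H^p}\lesssim\|f\|_{H^p}$. Since $q/a<1$, \eqref{area} and Lemma \ref{power} give, uniformly in $r$,
\begin{equation}\label{circle}
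\|(J_gf)_r\|_q\lesssim\|(J_g\Phi)_r\|_q\asymp\|(g\Phi)_r\|_q,\qquad\|(gf)_r\|_q\le\|(g\Phi)_r\|_q .
\end{equation}
Integrating in $r$ shows that $\|J_g\|\asymp\|\mathrm{Id}\|_{H^p\to L^q(\mu)}$. By \eqref{emb}, this proves the boundedness criterion and the norm estimate.

Suppose finally that $\widetilde\mu\in L^{p/(p-q)}(\T)$, and let $\mu_\rho$ be the restriction of $\mu$ to $\{|z|>\rho\}$. For a null sequence $(f_i)$, the circles with $r\le\rho$ contribute $o(1)$ to $\|J_gf_i\|_{L^q_a(\omega)}^q$. Applying \eqref{circle} on the other circles, and then \eqref{emb}, we obtain
\[
\limsup_i\|J_gf_i\|_{L^q_a(\omega)}^q\lesssim\|\widetilde{\mu_\rho}\|_{p/(p-q)} .
\]
The right side tends to $0$ as $\rho\to1$ by dominated convergence. By Lemma \ref{ess}, $J_g$ is compact.
\end{proof}

\end{document}
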